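# The Milnor class of a hypersurface and the index of the radial vector field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Parusiński–Pragacz formula for the Milnor class of an arbitrary hypersurface in a compact complex manifold. The proof starts from MacPherson's definitions and comes down to two linear homotopies of sections of a vector bundle. It does not use resolution of singularities, A'Campo's formula, the functoriality or specialization of Chern–Schwartz–MacPherson classes, or characteristic cycles of sheaves and $\mathcal D$-modules.

## Introduction and statement of the main result

Consider a compact complex manifold $X$ of pure dimension $n$, a holomorphic line bundle $L$ on $X$, and a section $f\in H^0(X,L)$ whose zero set $Z$ is nowhere dense. We allow $f$ to be non-reduced, and $[Z]$ denotes the class of the cycle $\operatorname{div}f$. Homology is integral Borel–Moore homology. Restrictions and pull-backs of bundles are not shown in the notation.

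The *Fulton class* of $Z$ is
$$c^F(Z)=c(TX)\,c(L)^{-1}\cap[Z].\tag{1}$$
Its deviation from the Chern–Schwartz–MacPherson class $c_*(Z)$, defined in Section 1, is measured by the *Milnor class*
$$\mathcal M(Z)=(-1)^{n-1}\bigl(c^F(Z)-c_*(Z)\bigr)\in H_*(Z).\tag{2}$$

**Example 0.1.** If $\operatorname{div}f=mD$ with $D$ smooth, adjunction gives $\mathcal M(Z)=(-1)^{n-1}(m-1)\,c(L)^{-1}\cap c_*(D)$. In this case every Milnor fibre has $m$ contractible components.

For $x\in Z$, trivialize $L$ near $x$ and take coordinates $z$ centred at $x$. The Milnor fibre at $x$ is $F_x=\{|z|\le\varepsilon,\ f=t\}$, where $0<|t|\ll\varepsilon\ll1$. Let $\chi(x)$ be its Euler characteristic, and put $\mu=(-1)^{n-1}(\chi-\mathbf 1_Z)$.

Let $\mathcal S$ be any stratification of $Z$ such that $\mu$ takes a constant value $\mu_S$ on each stratum $S$. Starting from the strata of largest dimension, define integers
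$$\alpha(S)=\mu_S-\sum_{S'\ne S,\ S\subset\overline{S'}}\alpha(S').\tag{3}$$

**Theorem 0.2** (Parusiński–Pragacz [P-P]). *With $i_{\overline S,Z}:\overline S\to Z$ the inclusion, the following holds in $H_*(Z)$:*
$$\mathcal M(Z)=\sum_{S\in\mathcal S}\alpha(S)\,c(L)^{-1}\cap(i_{\overline S,Z})_*c_*(\overline S).\tag{4}$$

Yokura had conjectured this for projective $X$. The proof in [P-P] relies on the characteristic cycles computed by Briançon, Maisonobe and Merle [B-M-M], and on the transversality of relative polar varieties. Schürmann [Sch] deduced (4) from Verdier's specialization theorem [V]. The shortest earlier route we know is Verdier's resolution argument, as presented for algebraic varieties by Aluffi [A2]. It needs Hironaka's theorem, A'Campo's formula [AC] and MacPherson's functoriality theorem.

Our proof needs none of these results. Beyond the definitions of the terms in (4) and basic facts on analytic spaces and Chern classes, it uses only the Poincaré–Hopf theorem and the curve selection lemma.

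As in [A1] and [P-P], we work on the closure of the graph of $[\xi:s]=[df:f]$. It carries two divisors, $f=0$ and $s=0$. We project the radial vector field at $x$ onto the hyperplanes $\ker\xi$ and compute its index on each divisor. On the first the index is $\chi(x)$, because $f$ can be deformed to $f-t$. On the second it is $1$, because $s$ can be deformed to the component of the radial field that was lost in the projection. Formula (4) then says that the two divisors can be intersected in either order.

Section 5 compares this argument with the earlier ones and gives the sources of its ingredients.

## 1. Indices and Chern–Schwartz–MacPherson classes

Let $E$ be a complex vector bundle of rank $r$ on a reduced analytic space $Y$ of pure dimension. Let $v$ be a continuous section of $E$ with zero set $K$. Pulling back the Thom class by $v$ gives the localized top Chern class $c_r(E,v)\in H^{2r}(Y,Y\smallsetminus K)$. It lifts $c_r(E)$ and is multiplicative in direct sums. If $g$ is a holomorphic section of a line bundle $M$ with nowhere dense zero set, then
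$$c_1(M,g)\cap[Y]=[\operatorname{div}g]\quad\text{in }H_*(g^{-1}(0)).\tag{5}$$
See [B-H] and [F, Ch. 19] for this formalism. Equality (5) is checked on the normalization of $Y$, at a general point of each component of the divisor, where $g$ is a power of a coordinate.

Let $A$ be an $r$-dimensional analytic cycle whose support $|A|$ meets $K$ in a compact set. The *index* $\operatorname{Ind}(v,A)$ is the degree of $c_r(E,v)\cap[A]$. It has the following standard properties.

- **(a)** It is invariant under homotopies of $v$ during which the zeros on $|A|$ stay in a compact set.
- **(b)** $\operatorname{Ind}(q^*v,A')=\operatorname{Ind}(v,q_*A')$ for a proper holomorphic map $q$.
- **(c)** $\operatorname{Ind}(v,\operatorname{div}g)=\operatorname{Ind}((v,g),Y)$ if $\dim Y=r+1$. This is (5) combined with multiplicativity.

Given $x\in X$, choose coordinates $z$ centred at $x$. They trivialize $TX$ and give it a Hermitian metric, and we regard $z$ itself as the *radial vector field*. If $Y\to X$ is proper and $E$ is a subbundle of the pull-back of $TX$, we write $z_E$ for the orthogonal projection of $z$ to $E$. We write $\operatorname{Ind}_\varepsilon$ for the index over the ball $|z|<\varepsilon$. It is defined, and (a) applies, whenever the sections involved have no zeros over the sphere $|z|=\varepsilon$.

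We now recall MacPherson's definitions [McP]. Let $V\subset Z$ be an irreducible subvariety, $\nu:\widetilde V\to V$ its Nash blow-up, and $T\subset TX$ the Nash bundle on $\widetilde V$. For small $\varepsilon$, the section $z_T$ has no zeros over $0<|z|\le\varepsilon$. The *Euler obstruction* and the *Chern–Mather class* are
$$Eu_V(x)=\operatorname{Ind}_\varepsilon(z_T,\widetilde V),\qquad c_M(V)=\nu_*\bigl(c(T)\cap[\widetilde V]\bigr).$$
(MacPherson uses the form $d|z|^2$ on $T$, which the metric identifies with $2z_T$.) The functions $Eu_V$ form a basis of the group of constructible functions on $Z$. The homomorphism $c_*$ sends $Eu_V$ to the image of $c_M(V)$ in $H_*(Z)$, and $c_*(Z)=c_*(\mathbf 1_Z)$. It is immediate from this definition that $c_*(\mathbf 1_{\overline S})=(i_{\overline S,Z})_*c_*(\overline S)$.

Let $\pi:\mathbb PT^\vee X\to X$ be the bundle of tangent hyperplanes, and $H\subset TX$ its tautological bundle of rank $n-1$. The *conormal space* $C(V)\subset\mathbb PT^\vee X$ is the closure of the set of hyperplanes containing the tangent space to $V$ at a regular point. It is irreducible of dimension $n-1$. The next lemma restates the definitions in terms of $C(V)$. It is due to Sabbah [S], and we include a proof.

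**Lemma 1.1.** *Let $A$ be an integral combination of conormal spaces of subvarieties of $Z$. For each $x\in Z$ and all small $\varepsilon$, the section $z_H$ has no zeros on $|A|$ over $0<|z|\le\varepsilon$. The function $e_A(x)=\operatorname{Ind}_\varepsilon(z_H,A)$ is constructible, and*
$$c_*(e_A)=\pi_*\bigl(c(H)\cap[A]\bigr)\quad\text{in }H_*(Z).$$

*Proof.* By linearity we may take $A=C(V)$. Put $k=n-1-\dim V$. Let $p:\widetilde C\to\widetilde V$ be the $\mathbb P^k$-bundle of hyperplanes containing $T$. The natural map $\widetilde C\to C(V)$ is proper, surjective and bimeromorphic, so we may compute on $\widetilde C$.

The bundle $Q=H/T$ has rank $k$. On a fibre of $p$ it is the kernel of a surjection from a trivial bundle onto $\mathcal O(1)$, so $c_k(Q)$ has degree $(-1)^k$ there. The lower Chern classes push forward to zero for dimension reasons. Hence
$$p_*\bigl(c(Q)\cap[\widetilde C]\bigr)=p_*\bigl(c_k(Q)\cap[\widetilde C]\bigr)=(-1)^k[\widetilde V].\tag{6}$$
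Since $c(H)=c(T)c(Q)$, we obtain $\pi_*(c(H)\cap[A])=(-1)^kc_M(V)$.

Near $x$, identify $Q$ with the orthogonal complement of $T$ in $H$, so that $z_H=(z_T,z_Q)$. The first component has no zeros over $0<|z|\le\varepsilon$. Thus $z_H$ has none, and by (a) we may replace it by $(z_T,0)$. Multiplicativity and (6) now give $e_A=(-1)^kEu_V$, and the lemma follows. ∎

## 2. Two divisors and their indices (local case)

In this section $f$ is a holomorphic function on an open set $U\subset\mathbb C^n$, with nowhere dense zero set $Z$. Let $B\subset U\times\mathbb P^n$ be the closure of the graph of the map
$$U\smallsetminus Z\to\mathbb P^n,\qquad [\xi_1:\dots:\xi_n:s]=\Bigl[\frac{\partial f}{\partial z_1}:\dots:\frac{\partial f}{\partial z_n}:f\Bigr].$$
This is the blow-up of the ideal generated by $f$ and its partial derivatives. The projection $\pi:B\to U$ is proper and is an isomorphism over $U\smallsetminus Z$. The $\xi_i$ and $s$ are sections of $\mathcal O(1)$. With $\xi=\sum\xi_i\,dz_i$, we have on $B$
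$$f\,\xi=s\,df.\tag{7}$$
We identify $\{s=0\}\subset U\times\mathbb P^n$ with $\mathbb PT^\vee U$, and consider on $B$ the two cycles
$$\mathcal Z=\operatorname{div}f,\qquad \mathcal W=\operatorname{div}s.$$

**Lemma 2.1.** *Both $\mathcal Z$ and $\mathcal W$ have support $\pi^{-1}(Z)$. Each irreducible component $D$ of this set is the conormal space of $V=\pi(D)$.*

*Proof.* Clearly $s\neq0$ outside $\pi^{-1}(Z)$. In the normalization of $B$, choose an irreducible hypersurface $D'$ mapping onto $D$. A normal space is smooth in codimension one. So near a general point of $D'$ there is a coordinate $u$ with $D'=\{u=0\}$ and $f=u^m$, where $m\ge1$. After trivializing $\mathcal O(1)$ there, (7) becomes
$$u\,\xi=m\,s\,du.$$
Therefore $s$ vanishes on $D'$, which proves the first assertion. Moreover $s/u$ is holomorphic, so $\xi=m(s/u)\,du$ annihilates the vectors tangent to $D'$. The map $D'\to V$ is a submersion at a general point, so at such a point $\ker\xi$ contains the tangent space to $V$. Hence $D\subset C(V)$. Both spaces are irreducible of dimension $n-1$, so they are equal. ∎

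The first assertion of Lemma 1.1 and the definition of $e_A$ are local, so they apply to $\mathcal Z$ and $\mathcal W$. The following is the main step of the proof.

**Proposition 2.2.** (i) $e_{\mathcal Z}=\chi$; (ii) $e_{\mathcal W}=\mathbf 1_Z$.

*Proof.* Let $x=0\in Z$. We claim that for all small $\varepsilon$:

- **(A)** $\xi\ne0$ on the part of $B$ over $|z|\le\varepsilon$, so that $H=\ker\xi$ is a vector bundle there;
- **(B)** $z_H$ has no zeros on $\pi^{-1}(Z)$ over $|z|=\varepsilon$;
- **(C)** at no point with $|z|\le\varepsilon$ and $f\neq0$ is $d|f|^2$ a negative multiple of $d|z|^2$.

Claim (A) holds because $s=0$ on $\pi^{-1}(0)$ and $\pi$ is proper. Claim (B) follows from Lemmas 2.1 and 1.1.

For (C) we argue as in [M, Corollary 3.4]. The curve selection lemma [Ło] says that if $0$ lies in the closure of a semianalytic set, then some real analytic arc $\gamma$ with $\gamma(0)=0$ lies in that set for small $\tau>0$. The points violating (C) form a semianalytic set. If they accumulated at $0$, we would get such an arc. The functions $|f(\gamma(\tau))|^2$ and $|\gamma(\tau)|^2$ are real analytic, vanish at $0$, and are positive for small $\tau>0$. So both have positive derivative for small $\tau>0$, a contradiction.

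(i) The zeros of $z_H$ over the sphere $|z|=\varepsilon$ form a compact set, on which $f\ne0$ by (B). So for small $t\ne0$ the sections $(z_H,f-\tau t)$, $0\le\tau\le1$, have no zeros over the sphere. By (c) and (a),
$$e_{\mathcal Z}(0)=\operatorname{Ind}_\varepsilon\bigl((z_H,f),B\bigr)=\operatorname{Ind}_\varepsilon\bigl((z_H,f-t),B\bigr)=\operatorname{Ind}_\varepsilon\bigl(z_H,\operatorname{div}(f-t)\bigr).$$
By (A), $df\ne0$ on the Milnor fibre $F_0$. Thus over the ball $\operatorname{div}(f-t)$ is the manifold $F_0$ with multiplicity one, and $H$ is its tangent bundle. The field $z_H$ is the gradient of $|z|^2/2$ on $F_0$. It does not vanish where $|z|=\varepsilon$, so $F_0$ is transverse to the sphere and $z_H$ points outward. By the Poincaré–Hopf theorem, its index is the Euler characteristic of $F_0$.

(ii) Put $\xi(z)=\sum\xi_iz_i$, and consider the sections of $\mathcal O(1)$
$$g_\tau=(1-\tau)\,s+\tau\,\xi(z),\qquad 0\le\tau\le1.$$
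Suppose that $(z_H,g_\tau)$ vanishes at a point over the sphere. By (B) we have $f\neq0$ there, so we may take $(\xi,s)=(df/f,1)$. Since $z$ is orthogonal to $\ker\xi$,
$$df/f=a\sum\bar z_i\,dz_i\qquad\text{for some }a\in\mathbb C\smallsetminus\{0\}.$$
The equation $g_\tau=1-\tau+\tau a\varepsilon^2=0$ forces $a$ to be real and negative. Taking real parts gives $d\log|f|^2=a\,d|z|^2$, contrary to (C).

So (a) applies to the homotopy $(z_H,g_\tau)$. The map $v\mapsto(v_H,\xi(v))$, where $v_H$ is the orthogonal projection, is an isomorphism of complex vector bundles $TU\to H\oplus\mathcal O(1)$. It carries the radial field $z$ to $(z_H,g_1)$. By (c), (a) and (b), in this order,
$$e_{\mathcal W}(0)=\operatorname{Ind}_\varepsilon\bigl((z_H,s),B\bigr)=\operatorname{Ind}_\varepsilon(z,B)=\operatorname{Ind}_\varepsilon(z,U)=1.\qquad∎$$

**Example 2.3.** For $f=z_1z_2$ on $\mathbb C^2$, the space $B$ is the blow-up of the origin. Let $E$ be the exceptional curve and $D_1,D_2$ the proper transforms of the axes. Then $\mathcal Z=D_1+D_2+2E$ and $\mathcal W=D_1+D_2+E$. Since $e_{D_i}(0)=1$ and $e_E(0)=-1$, we find $e_{\mathcal W}(0)=1$ and $e_{\mathcal Z}(0)=0$. The latter is the Euler characteristic of an annulus.

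## 3. Two divisors and their intersection (global case)

We return to the setting of the introduction. The bundle $J$ of $1$-jets of sections of $L$ is an extension
$$0\to T^\vee X\otimes L\to J\to L\to0.$$
On the bundle of lines $\mathbb PJ$, the composite $\mathcal O(-1)\to J\to L$ is a section $s$ of $N=\mathcal O(1)\otimes L$. Its zero locus is $\mathbb P(T^\vee X\otimes L)=\mathbb PT^\vee X$. On this locus, the inclusion $\mathcal O(-1)\subset T^\vee X\otimes L$ gives a surjection $TX\to N$ with kernel $H$. Hence
$$c(H)\bigl(1+c_1(N)\bigr)=c(TX)\quad\text{on }\mathbb PT^\vee X.\tag{8}$$

The $1$-jet of $f$ defines a section of $\mathbb PJ$ over $X\smallsetminus Z$. Let $B$ be the closure of its image and $\pi:B\to X$ the projection. Put $\mathcal Z=\operatorname{div}f$ and $\mathcal W=\operatorname{div}s$ on $B$. In a chart where $L$ is trivial, these are the objects of Section 2.

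The proof of Lemma 2.1 takes place near a general point of a component, so it applies unchanged. Thus $\mathcal Z$ and $\mathcal W$ are combinations of conormal spaces of subvarieties of $Z$. Lemma 1.1 and Proposition 2.2 give
$$c_*(\chi)=\pi_*\bigl(c(H)\cap[\mathcal Z]\bigr),\qquad c_*(Z)=\pi_*\bigl(c(H)\cap[\mathcal W]\bigr).\tag{9}$$

**Proposition 3.1.** *In $H_*(Z)$ one has* $\ c_*(\chi)+c_1(L)\cap c_*(Z)=c(TX)\cap[Z]$.

*Proof.* Applying (5) in both orders, we get in $H_*(\pi^{-1}(Z))$
$$c_1(L)\cap[\mathcal W]=\bigl(c_1(L,f)\cup c_1(N,s)\bigr)\cap[B]=c_1(N)\cap[\mathcal Z].$$
Together with (9) and (8), this yields
$$c_*(\chi)+c_1(L)\cap c_*(Z)=\pi_*\Bigl(c(H)\bigl(1+c_1(N)\bigr)\cap[\mathcal Z]\Bigr)=c(TX)\cap\pi_*[\mathcal Z].$$
Finally, $\pi_*[B]=[X]$, so the projection formula and (5) give $\pi_*[\mathcal Z]=c_1(L,f)\cap[X]=[Z]$. ∎

**Remark 3.2.** On $B$, the $1$-jet of $f$ is a section of $\mathcal O(-1)$ whose divisor is the exceptional divisor $\mathcal Y$. Its product with $s$ is $f$, so $\mathcal W=\mathcal Z-\mathcal Y$. The second equality in (9) is therefore Aluffi's formula [A1], and Proposition 2.2 reproves [P-P, Corollary 2.4].

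## 4. Proof of Theorem 0.2

By (1), the right-hand side of Proposition 3.1 equals $c(L)\cap c^F(Z)$. Subtracting $c(L)\cap c_*(Z)$ from both sides gives
$$c(L)\cap\bigl(c^F(Z)-c_*(Z)\bigr)=c_*(\chi)-c_*(Z)=(-1)^{n-1}c_*(\mu).$$
By (2), this means that
$$\mathcal M(Z)=c(L)^{-1}\cap c_*(\mu).\tag{10}$$
On a stratum $S$, the function $\sum_{S'}\alpha(S')\mathbf 1_{\overline{S'}}$ takes the value $\sum_{S':\,S\subset\overline{S'}}\alpha(S')$, which is $\mu_S$ by (3). So this function is $\mu$. Substituting it in (10) gives (4). ∎

## 5. Comparison with other approaches

The space $B$ comes from [A1], and the Chern class computation of Sections 3 and 4 is a rearrangement of that in [P-P]. The difference lies in the local step. There, the multiplicities of the characteristic cycles are quoted from [B-M-M]. They are then related to $\mathcal Z$ and $\mathcal Y$ by means of relative polar varieties and integral closure. Here no multiplicity is computed, and Proposition 2.2 replaces all of this.

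For algebraic varieties, Proposition 3.1 also follows from [A2, Theorem I]. In that approach one resolves $Z$ and verifies the identity for a normal crossing divisor. One then pushes it down by MacPherson's functoriality theorem and identifies the resulting function with $\chi$ by A'Campo's formula. Once those three theorems are granted, the remaining calculation is very short. The gain in the present proof is that all three are replaced by the elementary arguments of Sections 1 and 2.

Several of our ingredients are classical. Lemma 2.1 is a case of the principle of Lagrangian specialization. Proposition 2.2(i), with the idea of moving to a nearby fibre, goes back to Sabbah [S]; see also [L2, §3]. The statement of Proposition 2.2(ii) is equivalent to a special case of Ginzburg's formula for open embeddings [G, Theorem 3.2], which he proved with $\mathcal D$-modules. Liao [L1] treats the characteristic cycles of hypersurfaces by another method, MacPherson's graph construction.

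We have not found in the literature the proof of Proposition 2.2(ii) by the homotopy from $s$ to $\xi(z)$. It is this step that allows Theorem 0.2 to be read off directly from the definitions.
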